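\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\RG}{\mathbf{RG}}

\title{A parity proof of the characterization of tight instances\\ for reconfigurations of independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buys, Kang, and Ozeki proved that the reconfiguration graph on the independent transversals of a graph with maximum degree $\Delta$ and blocks of size at least $2\Delta$ is connected, unless some $k\ge1$ blocks induce $k$ disjoint copies of $K_{\Delta,\Delta}$. Wdowinski determined exactly which partitions of such copies give the minimal disconnected instances. We give a short, self-contained proof of this characterization, including its extension to arbitrary complete bipartite components and arbitrary block sizes. The main step, that every block contains a whole side of some component, is obtained from a parity count like the one in Sperner's lemma.
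\end{abstract}

\section{Introduction}

Haxell's theorem \cite{Hax95,Hax01} guarantees an independent transversal in a graph of maximum degree $\Delta$ whose vertices are partitioned into blocks of size at least $2\Delta$. Buys, Kang, and Ozeki \cite{BKO} asked when, in addition, one can pass between any two independent transversals by changing one vertex at a time. This question has since been studied topologically \cite{WHall}, algorithmically \cite{HH}, and quantitatively \cite{CHKW}. Wdowinski \cite{W} characterized the minimal instances with blocks of size $2\Delta$ for which the answer is negative. The purpose of this paper is to give a simpler proof of that characterization.

We begin with definitions. An \textit{instance} $(G,\cU)$ is a finite graph $G$ with a partition $\cU$ of $V(G)$ into nonempty \textit{blocks}. An \textit{independent transversal} (IT) is an independent set with exactly one vertex in each block. The \textit{reconfiguration graph} $\RG(G,\cU)$ has the IT's as its vertices, and $S,T$ are adjacent when $S\cup T$ is an independent set with $|\cU|+1$ vertices. We call the connected components of $\RG(G,\cU)$ \textit{classes}, and reserve the word \textit{component} for $G$. The empty instance has one IT and hence one class. The two \textit{sides} $A,B$ of a complete bipartite graph $K_{A,B}$ are always nonempty. The following result motivates the problem, but we will not use it.

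\begin{thm}[Buys, Kang, Ozeki \cite{BKO}]\label{thm:BKO}
Suppose that $G$ has maximum degree $\Delta$ and all blocks have size at least $2\Delta$. If $\RG(G,\cU)$ is disconnected, then for some $k\ge1$ there are $k$ blocks whose union induces $k$ disjoint copies of $K_{\Delta,\Delta}$.
\end{thm}

An instance is \textit{block-critical} if $(G-U,\cU-\{U\})$ has exactly one class for every $U\in\cU$. Following \cite{W}, it is \textit{minimally RGD} (reconfiguration graph disconnected) if it is block-critical and has at least two classes. It is \textit{bad} if, moreover, $G$ is a disjoint union of $|\cU|$ copies of $K_{\Delta,\Delta}$ and every block has size $2\Delta$. Buys, Kang, and Ozeki asked for a description of the bad instances. The answer involves one family of examples and one operation.

\begin{defin}
A block-critical instance with $m\ge1$ blocks is \textit{elementary} if its blocks can be labeled $U_1,\dots,U_m$ so that $G=K_{A_1,B_1}\sqcup\dots\sqcup K_{A_m,B_m}$ with $A_i\subseteq U_i$ for all $i$.
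\end{defin}

\begin{defin}\label{def:split}
A \textit{splitting} of $(G,\cU)$ is obtained as follows. Write a block $U$ as a disjoint union $U_A\sqcup U_B$, where one part may be empty. Add a new component $K_{A,B}$ to $G$, and replace $U$ by the two blocks $U_A\cup A$ and $U_B\cup B$.
\end{defin}

A splitting is exactly an application of the construction lemma \cite[Lemma 1.4]{W} to a complete bipartite graph with its standard bipartition. The main theorem of \cite{W}, stated here together with its converse, is the following.

\begin{thm}[Wdowinski {\cite[Theorem 1.5]{W}}]\label{thm:main}
An instance is bad if and only if it arises from an elementary instance, with all components $K_{\Delta,\Delta}$ and all blocks of size $2\Delta$, by a possibly empty sequence of splittings with $|A|=|B|=|U_A|=|U_B|=\Delta$.
\end{thm}

We also prove the more general version from \cite{W}, which has no size restrictions (Theorem \ref{thm:general}). As in \cite{W}, and in the earlier work of Haxell and Wdowinski \cite{HW} on instances with no IT, everything reduces to showing that each block contains a side of a component. The proof of this in \cite{W}, the only one we know of, has three stages. An algorithm grows a forest of stars, which is shown to be a spanning induced matching. Explicit reconfiguration sequences along paths and cycles then locate the neighbors of the matched vertices. Finally, the forest is rerouted in an induction on the degree of a block.

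Our proof replaces the last two stages by a parity count. We take a set with two vertices in each component that contains an odd number of IT's from a given class. This number remains odd when a vertex of the set is exchanged for another vertex on the same side. If a block contained no side, we could therefore move the set off that block entirely, and then it would contain no IT at all. The count also lets us simplify the first stage, since we need to know nothing about the edges inside the initial set.

Several ingredients come from earlier work. Starting from a closest pair of IT's in different classes is an idea of \cite{BKO,W}, and our initial set is a pared-down form of the induced matching configuration of \cite{W}. Claims \ref{cl:escape} and \ref{cl:rainbow} adapt familiar matching arguments, such as those behind Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}. The double count in Claim \ref{cl:even} is the one from Sperner's lemma \cite{Sp}, restricted to a single class. No result from these papers is assumed.

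Section \ref{sec:construction} treats the construction and reduces the characterization to Theorem \ref{thm:side}, which is proved in Section \ref{sec:proof}. Section \ref{sec:remarks} records two by-products.

\section{The construction and the general statement}\label{sec:construction}

\subsection{Splittings and elementary instances}

The two lemmas here correspond to \cite[Lemmas 2.2 and 2.3]{W}. For the first, it helps to allow several vertices in a block. A \textit{cover} is an independent set that meets every block. Two covers are \textit{linked} if they are joined by a sequence of covers in which consecutive terms are comparable under inclusion. Every cover contains an IT, all IT's inside one cover lie in the same class, and adjacent IT's lie in a common cover. Hence the classes correspond bijectively to the equivalence classes of linked covers.

\begin{lem}\label{lem:split}
Let $(G^+,\cU^+)$ be a splitting of $(G,\cU)$. Then one of these instances is minimally RGD if and only if the other is.
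\end{lem}

\begin{proof}
Consider two instances, one on a subset of the vertices of the other, such that restriction to this subset sends covers to covers. Call a cover of the larger instance a \textit{lift} of its restriction. Restriction preserves inclusions, so the two instances have equally many classes provided that
\begin{itemize}
\item[(i)] every cover $Y$ of the smaller instance has a lift, and all lifts of $Y$ are linked; and
\item[(ii)] for covers $Y\subseteq Y'$ of the smaller instance, some lift of $Y$ lies in some lift of $Y'$.
\end{itemize}

We use the notation of Definition \ref{def:split}, and first compare $G$ with $G^+$. A cover of $G^+$ misses $A$ or $B$, so it meets $U$ and restricts to a cover of $G$. Let $Y$ be a cover of $G$. If $Y$ meets both $U_A$ and $U_B$, then $Y$ is itself a lift and lies in every lift. If $Y$ meets only $U_A$, then $Y\cup B$ is a lift and contains every lift. The remaining case is symmetric, so (i) holds. For (ii), the union of $Y'$ with a lift of $Y$ is a lift of $Y'$. Thus $G$ and $G^+$ have equally many classes. The same is true after deleting a block other than $U$ from both, because this deletion commutes with the splitting.

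Next compare $G-U$ with $G^+-(U_A\cup A)$. In the latter graph the vertices of $B$ are isolated. So each cover $Y$ of $G-U$ has the lift $Y\cup B$, and any lift $Z$ is linked to it through $Z\cup B$. This gives (i) and (ii), so these two instances also have equally many classes. The same argument applies to $G-U$ and $G^+-(U_B\cup B)$. We have now accounted for every block deletion in both instances.
\end{proof}

\begin{lem}\label{lem:elementary}
Every elementary instance is minimally RGD.
\end{lem}

\begin{proof}
We must find two classes. An IT inside $A_1\cup\dots\cup A_m$ meets every $A_i$, so it has a neighbor of every vertex of $B_1\cup\dots\cup B_m$. These IT's therefore form a nonempty union of classes. To find another IT, choose $a_i\in A_i$ and $b_i\in B_i$, and define $\sigma$ by $b_i\in U_{\sigma(i)}$. The map $\sigma$ from $\{1,\dots,m\}$ to itself has a cycle $J$, and $\{b_i:i\in J\}\cup\{a_i:i\notin J\}$ is an IT that does not lie inside $A_1\cup\dots\cup A_m$.
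\end{proof}

\subsection{Reduction to finding sides}

Here are the general characterization and the statement to which it reduces.

\begin{thm}[Wdowinski {\cite[Theorem 2.4]{W}}]\label{thm:general}
Let $G$ be a disjoint union of $|\cU|$ complete bipartite graphs. Then $(G,\cU)$ is minimally RGD if and only if it arises from an elementary instance by a possibly empty sequence of splittings.
\end{thm}

\begin{thm}[Wdowinski {\cite[Theorem 2.5]{W}}]\label{thm:side}
If $(G,\cU)$ is minimally RGD and $G$ is a disjoint union of $|\cU|$ complete bipartite graphs, then every block contains a side of some component.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general} from Theorem \ref{thm:side}]
The ``if'' directions follow from Lemmas \ref{lem:split} and \ref{lem:elementary}, since the splittings allowed in Theorem \ref{thm:main} preserve the sizes of sides and blocks.

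For the ``only if'' directions, we use induction on $|\cU|$. By Theorem \ref{thm:side}, we can choose a side inside each block. If the chosen sides belong to distinct components, then the instance is elementary. Otherwise, some component $K_{A,B}$ has $A\subseteq U_i$ and $B\subseteq U_j$ for distinct blocks $U_i,U_j$. Put $U_A=U_i-A$ and $U_B=U_j-B$. These are not both empty, because an IT exists. Delete $K_{A,B}$ and make $U_A\cup U_B$ a single block. The resulting instance has one component and one block fewer, and $(G,\cU)$ is a splitting of it. It is minimally RGD by Lemma \ref{lem:split}, so induction applies. If $(G,\cU)$ is bad, then $|U_A|=|U_B|=\Delta$, so the smaller instance is bad too and the splitting has the required form.
\end{proof}

\section{Proof of Theorem \ref{thm:side}}\label{sec:proof}

Let $(G,\cU)$ be minimally RGD, with $m$ blocks and $m$ components, and fix a class $C$. An IT is \textit{rainbow} if it has exactly one vertex in each component. A \textit{frame} is a set with exactly two vertices in each component. For a frame $R$, let $n(R)$ be the number of rainbow IT's that are contained in $R$ and belong to $C$. We call $R$ \textit{odd} if $n(R)$ is odd.

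\subsection{Constructing an odd frame}

Choose IT's $S\in C$ and $T\notin C$ such that
\begin{itemize}
\item[(E1)] $|S\cup T|$ is minimum, and
\item[(E2)] subject to this, the number of components disjoint from $S\cup T$ is minimum.
\end{itemize}

\begin{claim}\label{cl:escape}
If $X$ is a nonempty union of components, then some block meets $X$ but contains no vertex of $S\cap T\cap X$.
\end{claim}

\begin{proof}
Otherwise, $Z=S\cap T\cap X$ has exactly one vertex in each block that meets $X$. Let $U$ be one such block. By block-criticality, there is a path from $S-U$ to $T-U$ in $\RG(G-U,\cU-\{U\})$. In each IT on this path, discard the vertices in blocks that meet $X$, and add $Z$. The retained vertices lie outside $X$, so they have no neighbors in $Z$. We obtain a sequence of IT's of $(G,\cU)$ from $S$ to $T$ whose consecutive terms are equal or adjacent. This contradicts $T\notin C$.
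\end{proof}

\begin{claim}\label{cl:rainbow}
Both $S$ and $T$ are rainbow.
\end{claim}

\begin{proof}
Call a component \textit{vacant} if it is disjoint from the current pair of IT's. A \textit{move} takes a vertex $v$ of a vacant component and puts it into both IT's, in place of their vertices in the block of $v$. This keeps each IT in its class. By (E1), the two replaced vertices are one and the same. By (E2), the component of this vertex becomes vacant. So the new pair again satisfies (E1) and (E2), and the same observations apply to any later move.

Let $X$ be the union of all components that are vacant after some, possibly empty, sequence of moves from $(S,T)$. If a block $U$ meets $X$, then some sequence includes a move in $U$. The first such move in that sequence removes a vertex of $S\cap T\cap U$ and leaves its component vacant. Thus $U$ contains a vertex of $S\cap T\cap X$. Claim \ref{cl:escape} now gives $X=\emptyset$, so $S\cup T$ meets every component.

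If a component contained a vertex $t\in T$ but no vertex of $S$, we could put $t$ into $S$ in place of the vertex in its block, contradicting (E1). The same holds with $S$ and $T$ interchanged. So each of these $m$-element sets meets all $m$ components.
\end{proof}

\begin{claim}\label{cl:frame}
There is a frame whose only rainbow IT's are $S$ and $T$. In particular, this frame is odd.
\end{claim}

\begin{proof}
We list the vertices of $S\cap T$ as $q_1,\dots,q_r$ and choose vertices $x_1,\dots,x_r$ so that
\begin{equation}\label{eq:order}
\text{$x_i$ lies in the component of $q_i$, and the block of $x_i$ contains none of $q_i,\dots,q_r$.}
\end{equation}
At step $i$, apply Claim \ref{cl:escape} to the union $X$ of the components of the vertices of $S\cap T$ not yet listed. This gives $x_i\in X$ whose block contains no such vertex, and we let $q_i$ be the unlisted vertex in the component of $x_i$. By Claim \ref{cl:rainbow}, the set $R=S\cup T\cup\{x_1,\dots,x_r\}$ is a frame.

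Let $Q\subseteq R$ be a rainbow IT. Suppose that $Q$ contains some $x_i$, and take $i$ largest. Then $q_i\notin Q$, as $Q$ is rainbow. By \eqref{eq:order}, every other vertex of $R$ in the block of $q_i$ is an $x_j$ with $j>i$. So $Q$ misses this block, which is impossible. Hence $Q\subseteq S\cup T$. If $Q\in C$, then (E1) gives $Q\cup T=S\cup T$, and so $Q=S$. If $Q\notin C$, then (E1) gives $S\cup Q=S\cup T$, and so $Q=T$.
\end{proof}

\subsection{Properties of odd frames}

\begin{claim}\label{cl:even}
If a frame $R$ contains two non-adjacent vertices $a,a'$ of the same component, then $n(R)$ is even.
\end{claim}

\begin{proof}
Count the pairs $(Q,Y)$ in which $Y$ consists of $a$, $a'$ and one vertex of $R$ from each other component, and $Q\in C$ is contained in $Y$. Each such set $Y$ is independent and has $m+1$ vertices. It therefore contains either no IT or exactly two, and in the latter case they are adjacent. So the number of pairs is even.

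In each pair, $Q=Y-\{y\}$ for some $y$. If $y\in\{a,a'\}$, then $Q$ is rainbow, and each IT counted by $n(R)$ occurs in exactly one pair. Otherwise $Q$ misses the component of $y$, and it occurs in exactly two pairs, one for each vertex of $R$ in that component. Thus the number of pairs has the same parity as $n(R)$.
\end{proof}

\begin{claim}\label{cl:exchange}
Let $R$ be an odd frame, let $a\in R$, and let $a'\ne a$ be a non-neighbor of $a$ in the same component. Then $(R-\{a\})\cup\{a'\}$ is an odd frame.
\end{claim}

\begin{proof}
Let $b$ be the other vertex of $R$ in this component. By Claim \ref{cl:even}, $b$ is adjacent to $a$, so $b\ne a'$. Hence
\[
R'=(R-\{a\})\cup\{a'\}\qquad\text{and}\qquad R''=(R-\{b\})\cup\{a'\}
\]
are frames. A rainbow IT inside $R\cup\{a'\}$ uses exactly one of $a,a',b$, so it lies in exactly two of $R,R',R''$. Therefore $n(R)+n(R')+n(R'')$ is even. Since $n(R)$ is odd and $n(R'')$ is even by Claim \ref{cl:even}, $n(R')$ is odd.
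\end{proof}

\subsection{Completing the proof}

Suppose that some block $U$ contains no side of a component. Then every vertex of $U$ has a vertex outside $U$ on the same side, and the two are non-adjacent. Start with the odd frame from Claim \ref{cl:frame}, and use Claim \ref{cl:exchange} to replace its vertices in $U$, one at a time, by vertices outside $U$. The result is an odd frame disjoint from $U$. But an odd frame contains an IT, and every IT meets $U$. This contradiction proves Theorem \ref{thm:side}. \qed

\section{Concluding remarks}\label{sec:remarks}

Claims \ref{cl:escape}--\ref{cl:exchange} never use that the components are complete bipartite. The same proof therefore gives a statement about arbitrary graphs: if $(G,\cU)$ is minimally RGD and $G$ has exactly $|\cU|$ components, then every block contains some vertex together with all of its non-neighbors in its component.

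The proof also shows that an instance as in Theorem \ref{thm:side} has exactly two classes. By Claim \ref{cl:even}, an odd frame has one vertex on each side of each component. By Claim \ref{cl:exchange}, all frames of this form are then odd. Since the class $C$ was arbitrary, each of these frames contains a rainbow IT from every class. The frame in Claim \ref{cl:frame} is one of them, and it contains only two rainbow IT's.

\end{document}
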